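# Using synchronization to identify unknown systems whose parameters vary arbitrarily fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polynomial system in which every coefficient is an unknown function of time, so that the unknown functions outnumber the equations. We prove that one trajectory, observed on an arbitrarily short interval, typically determines all of them if they are entire functions, however fast they vary. For entire functions of finite order, a synchronization strategy requiring only linear equations recovers them with error $\varepsilon^{1-o(1)}$ from measurements with error $\varepsilon$. The $o(1)$ term is optimal up to a triple logarithm. The result covers almost every system in dimension three or more, and modulated Rössler and Lorenz systems. Sampled data and inconsistent models are also treated.

**Adaptive synchronization can follow the parameters of a chaotic system when they change slowly compared with its oscillations. We show that for a large class of signals this separation of time scales is unnecessary. A typical trajectory has branch points in complex time, while signals such as tones, chirps and Gaussian pulses have none. This difference separates the parameters from the state, and it does so stably.**

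## I. INTRODUCTION

Synchronizing a model to an observed system is an established way of estimating parameters [1]. Sorrentino and Ott [2] used it to estimate all the coefficients of an unknown polynomial system, thirty of them for a quadratic system in three variables. Their evidence was numerical. They also tracked a drifting coefficient of the Rössler system, and found that the error becomes large unless the drift is much slower than the oscillations.

Later work has given proofs for constant parameters. Ref. [3] treats the Lorenz system, Ref. [4] relates the identifiability of autonomous systems to chaos, and Ref. [5] proves a zero-one law for identification from one experiment with a finite dictionary. For time-varying parameters, adaptive estimators use a fixed local polynomial or other basis [6], or estimate the rate of change [7]. These methods assume an excitation condition, and they are exact only on a finite-dimensional class of signals. For example, the error bound of Ref. [7] is proportional to the second derivative of the parameter. Statistical sieve methods [8] require the unknown functions to be identifiable in the first place. For unrestricted functions, the setting of Ref. [9], this fails here, because $n$ equations cannot determine more than $n$ arbitrary functions.

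Here we let all the coefficients range over an infinite-dimensional class with no limit on speed, and we prove the necessary excitation instead of assuming it. We know of no published uniqueness theorem or convergence rate in this setting.

Several ideas are borrowed. Branching obstructs rapid rational approximation, as shown by Gonchar [10], and Sadullaev [11] studied such approximation in analytic families by means of determinants and potential theory. Logarithmic singularities of chaotic flows and their resummation were studied in Refs. [12,13]. Choosing a least-squares degree according to the noise level follows Ref. [14]. Qualitative algebraic independence for generic differential equations is studied in Ref. [15].

In Sec. II we formulate the strategy, state the results, and reduce excitation to the existence of one suitable complex solution. In Sec. III we construct that solution for the Rössler system, the Lorenz system and general systems. Sec. IV deals with noise, and Sec. V with inconsistent models and the limits of the hypotheses.

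## II. FORMULATION

### A. The strategy

Let $\phi(x)$ be the column of the $K$ monomials of degree at most $d$ in $x=(x_1,\dots,x_n)$, where $d\ge2$. The true system is

$$\dot x=\Theta(t)\phi(x). \tag{1}$$

The $nK$ entries of $\Theta$ are unknown entire functions, real for real $t$. For error estimates we assume finite order: for some $B,\rho>0$,

$$|\Theta(t)|\le B\exp(B|t|^\rho),\qquad t\in\mathbb C. \tag{2}$$

Bounded band-limited signals of any bandwidth satisfy (2) with $\rho=1$. Gaussian pulses and linear chirps satisfy it with $\rho=2$.

We observe a measurable signal $y$ with $|y(t)-x(t)|\le\varepsilon$ on $I=[0,T]$, where $T>0$ is arbitrary. This signal drives the model

$$\frac{d\hat x}{dt}=\hat\Theta(t)\phi(y)+\gamma(y-\hat x),\qquad \hat x(0)=y(0),\qquad \hat\Theta(t)=\sum_{j<N}\hat\Theta_jt^j. \tag{3}$$

We choose the matrices $\hat\Theta_j$ to minimize the potential

$$\Psi=\langle|y-\hat x|^2\rangle,\qquad \langle G\rangle=\int_0^Te^{-\nu(T-t)}G(t)\,dt .$$

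Any fixed $\gamma,\nu\ge0$ may be used. As in classical adaptive observers [16], the model state is affine in the unknowns: $\hat x=\psi_*+\sum_j\hat\Theta_j\psi_j$, where

$$\dot\psi_*=\gamma(y-\psi_*),\quad\psi_*(0)=y(0),\qquad \dot\psi_j=-\gamma\psi_j+t^j\phi(y),\quad\psi_j(0)=0 .$$

The minimum is therefore given by the linear equations

$$\sum_{j<N}\hat\Theta_j\langle\psi_j\psi_k^{T}\rangle=\langle(y-\psi_*)\psi_k^{T}\rangle,\qquad 0\le k<N. \tag{4}$$

No derivative of the data is needed, and the model cannot blow up. We take

$$L=\log(1/\varepsilon),\qquad N=\lceil 2\rho L/\log L\rceil. \tag{5}$$

### B. The results

Let $P(t)$ be a row of $K$ complex polynomials of degree less than $N$, and let $\|P\|$ be the Euclidean norm of its coefficients. Below, $C$ and $c$ denote positive constants that may change from line to line but do not depend on $N$, $P$ or $\varepsilon$. By Bernstein's growth inequality, $\|P\|$ agrees within a factor $e^{CN}$ with the maximum of $|P|$ on any fixed interval or disc. In particular, the origin of time is immaterial.

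We measure excitation by

$$s_N(I)=\min_{\|P\|=1}\|P(t)\phi(x(t))\|_{L^2(I)} .$$

We call a trajectory *rich* if, on every compact interval $I$ of positive length where it exists,

$$s_N(I)\ge e^{-CN\log\log N}\quad\text{for all large }N, \tag{6a}$$

$$s_N(I)\ge e^{-CN}\quad\text{for infinitely many }N. \tag{6b}$$

"Almost every" will always refer to Lebesgue measure.

**Theorem 1.** *For every $d\ge2$, the following trajectories are rich.*

*(a) Almost every trajectory of the Rössler system*

$$\dot x_1=-x_2-x_3,\qquad \dot x_2=x_1+a(t)x_2,\qquad \dot x_3=b(t)+(x_1-c(t))x_3, \tag{7}$$

*for any entire $a,b,c$, real on the real axis, with $a\not\equiv0$.*

*(b) Almost every trajectory of $\dot x=F(x)+\lambda\Theta(t)\phi(x)$, where $F$ is the classical Lorenz field and $\Theta$ is any matrix as in (1). This holds for $\lambda=0$ and for almost every real $\lambda$.*

*(c) Almost every trajectory of $\dot x=\Theta(t)\phi(x)+Q(x)$, for any $n\ge3$, any $\Theta$ as in (1), and almost every time-independent field $Q$ of degree at most two.*

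Part (a) contains the drifting example of Ref. [2], $c(t)=10-\sin\omega t$, for every $\omega$. The estimator is not told which coefficients vanish or which ones vary.

To measure the best possible stability, let $E(\varepsilon)$ be the supremum of $\max_I|\tilde\Theta-\Theta|$ over all entire $\tilde\Theta$ with $|\tilde\Theta(t)|\le2B\exp(B|t|^\rho)$ whose system has a solution within $\varepsilon$ of $x$ on $I$. The data $y=x$ cannot distinguish these systems from the true one.

**Theorem 2.** *Let $x$ be a rich trajectory of (1) on $I$.*

*(i) Among all matrices of functions meromorphic in $\mathbb C$, only $\Theta$ generates $x$ on $I$.*

*(ii) If (2) holds and $\varepsilon$ is small, Eqs. (4) have a unique solution. For each fixed $T'$,*

$$\max_{|t|\le T'}|\hat\Theta(t)-\Theta(t)|\le\varepsilon\exp\!\Big(C\,\frac{L\log\log L}{\log L}\Big)=\varepsilon^{1-o(1)}. \tag{8}$$

*(iii) If (2) holds and $\varepsilon$ is small, then*

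$$c\,\frac{L}{\log L}\le\log\frac{E(\varepsilon)}{\varepsilon}\le C\,\frac{L\log\log L}{\log L}. \tag{9}$$

Since $T'$ may exceed $T$, the estimate (8) includes the present and future values of the coefficients.

### C. From one complex solution to almost every real trajectory

We first show that smallness of $P\phi(x)$ propagates in complex time. Let $x$ be any solution, possibly complex. Let $I$ be a real interval and $\mathcal K$ a compact set, both on the Riemann surface of $x$. Then there is $\alpha>0$ such that, for $\|P\|=1$,

$$\max_{\mathcal K}|P\phi(x)|\le e^{CN}\|P\phi(x)\|_{L^2(I)}^{\alpha}. \tag{10}$$

Indeed, $g=P\phi(x)$ and $\dot g$ are bounded by $e^{CN}$ on a relatively compact domain containing $I\cup\mathcal K$. If $m=\max_I|g|$, then $|g|\ge m/2$ on a subinterval of length at least $me^{-CN}$. Hence $m^3\le e^{CN}\|g\|_{L^2(I)}^2$, and the two-constants theorem gives (10). One consequence is that (6) need only be checked on one interval.

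We say that a solution *spans at $t_1$* if it can be continued along $K$ closed paths based at $t_1$, with end values $x^{(1)},\dots,x^{(K)}$ satisfying

$$\det[\phi(x^{(1)}),\dots,\phi(x^{(K)})]\ne0 .$$

Equivalently, no nonzero polynomial of degree at most $d$ vanishes on all its branches over $t_1$. The paths are compact, so spanning persists under small perturbations of the equation.

For a solution that spans at a real time $t_1$, and a small interval $J$ about $t_1$, we have

$$s_N(J)\ge e^{-CN}\quad\text{for all }N. \tag{11}$$

To see this, note that $P(t)$ takes the same value on every branch. On a small disc about $t_1$ we can therefore recover $P(t)$ from the $K$ branches of $P\phi(x)$, by inverting the matrix above. For $\|P\|=1$, Eq. (10) then gives

$$e^{-CN}\le\max_{\rm disc}|P|\le e^{CN}\|P\phi(x)\|_{L^2(J)}^\alpha ,$$

which is (11).

The next step removes any need to locate the singularities of the observed trajectory.

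**Proposition.** *Let $\Theta$ depend affinely on finitely many parameters (possibly none), and be real when they and $t$ are real. Fix a real $t_1$, and let $p\in\mathbb C^q$ collect the parameters and the state $x(t_1)$. If the solution for one complex $p_*$ spans at $t_1$, then the trajectory is rich for almost every real $p$.*

*Proof.* Take $t_1=0$ and fix $R>|p_*|$. For $|p|\le20R$, the solutions are holomorphic in $(t,p)$ and uniformly bounded near a small interval $J\subset[-\frac12,\frac12]$ about $0$. The linear maps

$$A_N(p):\mathbb C^{KN}\to L^2(J),\qquad P\mapsto P\phi(x(\,\cdot\,;p)),$$

depend holomorphically on $p$ and have norm at most $C$. Their least singular value is $s_N(p)$. Let $\Pi_N(p)$ be the product of all their singular values, and put

$$f_N(p)=\det\big[A_N(p_*)^*A_N(p)\big]\big/\Pi_N(p_*).$$

This function is holomorphic. The Cauchy–Schwarz inequality in the exterior power, together with (11), gives

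$$|f_N(p)|\le\Pi_N(p)\le e^{CN},\qquad f_N(p_*)=\Pi_N(p_*)\ge e^{-CN^2}.$$

We use Cartan's estimate [17] in the following form. Let $h$ be holomorphic with $|h|\le1$ on $|z|\le2er$, and let $|h(0)|\ge e^{-H}$. Then, for $0<\eta<1$, we have $\log|h|\ge-CH\log(2/\eta)$ on $|z|\le r$ outside discs whose radii sum to at most $\eta r$. Here $C$ is absolute.

Apply this to $e^{-CN}f_N$ on the line $\operatorname{Re}p_*+(z+i)\operatorname{Im}p_*$, with $r=2$ and $\eta=1/4$. The discs cannot cover the segment $z+i\in[-1,1]$. So there is a real $p_0$ with $|p_0|\le2R$ and $|f_N(p_0)|\ge e^{-CN^2}$. Apply the estimate again on each real line through $p_0$, with $r=3R$, and integrate in polar coordinates. For $u\ge1$ this gives a standard type of sublevel bound (cf. Ref. [18]):

$$\operatorname{meas}\{p\in\mathbb R^q:|p|\le R,\ \Pi_N(p)<e^{-uN^2}\}\le Ce^{-cu}. \tag{12}$$

By itself, (12) would bound $s_N$ only by $e^{-CN^2}$. We gain a factor $N$ in the exponent because one small singular value forces many. Let $P$ be a unit vector attaining $s_N(p)$. The products $gP$, with $g$ a scalar polynomial of degree less than $N$, form an $N$-dimensional subspace of the domain of $A_{2N}$. On it,

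$$\|A_{2N}(gP)\|\le2\|g\|s_N(p),\qquad \|gP\|\ge e^{-CN}\|g\|.$$

The second inequality holds because the Mahler measure is multiplicative and agrees with the coefficient norm within a factor $e^{CN}$. By the minimax principle, $N$ singular values of $A_{2N}$ are at most $e^{CN}s_N$. The others are at most $C$, so $\Pi_{2N}\le e^{CN^2}s_N^N$. With (12) this yields

$$\operatorname{meas}\{p\in\mathbb R^q:|p|\le R,\ s_N(p)<e^{-uN}\}\le Ce^{-cu}. \tag{13}$$

Now take $N=2^k$ and $u=(2/c)\log k$. The bounds in (13) are summable. The Borel–Cantelli lemma and the monotonicity of $s_N$ give (6a) almost everywhere.

The set on which $s_N<e^{-uN}$ for all large $N$ also has measure at most $Ce^{-cu}$. Letting $u\to\infty$ gives (6b) almost everywhere. Finally, use (10) to pass to other intervals, and let $R\to\infty$. ∎

## III. APPLICATIONS

We now prove Theorem 1 by constructing spanning solutions.

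### A. The Rössler system

Choose a real $t_*$ with $a(t_*)\ne0$. Put $\tau=t-t_*$, $D=\tau\,d/d\tau$ and $h=c+\ddot c+a\dot c$. Introduce the variables

$$X=\tau x_1,\qquad Y=\tau x_2,\qquad W=\tfrac12(x_1^2+x_2^2)+x_3-cx_1+\dot cx_2-\tau(ax_2^2+hx_2).$$

For fixed $\tau\ne0$, this is a polynomial change of coordinates with a quadratic inverse. Equation (7) becomes

$$\begin{aligned}
DX&=X+\tfrac12(X^2+Y^2)-\tau(Y+cX-\dot cY+aY^2)-\tau^2(W+hY),\\
DY&=Y+\tau(X+aY),\\
DW&=-\dot aY^2-(2aY+\tau h)(X+aY)+\tau(b-\dot hY).
\end{aligned}\tag{14}$$

In terms of $U=(X+2,Y,W)$, it has the form

$$DU=AU+\tau v+G(\tau,U),\qquad A=\begin{pmatrix}-1&0&0\\0&1&0\\0&4a(t_*)&0\end{pmatrix}.$$

Here $G$ is holomorphic and vanishes to second order at the origin, and the constant vector $v$ has second component $-2$.

We seek $U$ as a power series in $\tau$ and $\zeta=\tau\log\tau$, with no constant term. On terms of degree $m$, the operator $D$ acts as $m+\tau\partial_\zeta$. In degree one, the equation for $Y$ is solved by $-2\zeta$, and the other two equations are then uniquely solvable. Call this linear part $U_1$. In each degree $m\ge2$, the operator $D-A$ is invertible.

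To prove convergence, use the Banach algebra norm

$$\Big\|\sum u_{jk}\tau^j\zeta^k\Big\|=\sum|u_{jk}|(\delta/2)^j\delta^k .$$

In degree $m$, the operator $\tau\partial_\zeta$ has norm at most $m/2$. Hence $(D-A)^{-1}$ is bounded on series of order at least two, uniformly in $\delta$. For small $\delta$, the map

$$V\mapsto(D-A)^{-1}G(\tau,U_1+V)$$

is a contraction of the ball of radius $\delta$. Its fixed point gives a solution $U_1+V$ that is holomorphic in a bidisc in $(\tau,\zeta)$.

At $\tau=0$ we have $D=\zeta\partial_\zeta$, and (14) integrates to

$$Y=-2\zeta,\qquad X=-2\zeta\cot\zeta,\qquad W=-(2\dot a+4a^2)\zeta^2-8a\int_0^\zeta s\cot s\,ds, \tag{15}$$

with $a$ and $\dot a$ evaluated at $t_*$. These three functions are algebraically independent over $\mathbb C$. The first two are independent because $\cot\zeta$ is transcendental. They are also single-valued, whereas $W$ has infinitely many branches, since $a(t_*)\neq0$ and $s\cot s$ has a nonzero residue at $\pi$.

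Now fix a small $\tau>0$ and circle $t_*$ a total of $k$ times. This replaces $\zeta$ by

$$\zeta_k=\tau\log\tau+2\pi ik\tau .$$

The continuation is valid as long as $\zeta$ stays in its disc. As $\tau\to0$, the points $\zeta_k$ become dense in the segment $i[0,\delta/2]$. The branches of $(X,Y,W)$ therefore approach every point of the corresponding arc of the curve (15).

By algebraic independence, there are finitely many points of this arc at which no nonzero polynomial of degree at most $2d$ vanishes simultaneously. This is an open condition on the points. For small $\tau$, it follows that no nonzero polynomial of degree at most $d$ in $x$ vanishes on all the branches. Thus the solution spans at $t_1=t_*+\tau$.

The Proposition gives richness for almost every $x(t_1)$. Since the zeros of $a$ are isolated, we can use a sequence of times $t_1$ tending to $0$. The flow preserves null sets, so richness holds for almost every $x(0)$. This proves Theorem 1(a).

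### B. The Lorenz system

Here

$$F=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big).$$

By the Proposition, it suffices to find a spanning solution for $\lambda=0$. This system is autonomous, so we may translate time freely.

Let $\tau=t-t_*$, $\ell=\log\tau$, and now $\zeta=\tau^2\ell$. Viswanath and Şahutoğlu [13, Table 1 and Lemmas 3.1–3.2] give a formal solution for which

$$(X,Y,Z)=(\tau x_1,\tau^2x_2,\tau^2x_3)$$

is a power series in $\tau$ and $\zeta$. Its constant term is $(2i,-i/5,-1/5)$, and its coefficient of $\zeta$ is $-\frac{988}{81}(10i,i,1)$. The equations are

$$DX=X+10Y-10\tau X,\quad DY=2Y-XZ-\tau Y+28\tau^2X,\quad DZ=2Z+XY-\tfrac83\tau Z .$$

Their linearization in $(X,Y,Z)$ has eigenvalues $-1,2,4$. Give $\zeta$ weight two, so that $D=m+\tau^2\partial_\zeta$ in weight $m$. Fix the terms of weight at most four, and use the norm with radii $\delta$ and $\delta^2$. The contraction argument of Sec. III A then proves convergence in a bidisc.

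We claim that $x_1,x_2,x_3$ are algebraically independent over the field $\mathbb K=\mathbb C((\tau))$ of formal Laurent series.

First we show that the transcendence degree is at least two. At $\tau=0$, the function $S=X^2-20Z$ obeys $DS=2S$. Hence $S=\beta\zeta$, and the coefficients above give $\beta=19760/27\ne0$. Still at $\tau=0$, the function $u(s)=X(s^2)/s$ satisfies

$$u''=-\tfrac12u(u^2-\beta),\qquad\text{so that}\qquad (u')^2=-\tfrac14u^4+\tfrac12\beta u^2+\text{const}.$$

The quartic has no triple root. Thus $u$ is a nonconstant elliptic or simply periodic function, and is transcendental. It follows that $S$ and $X$ are algebraically independent over $\mathbb K$. Otherwise we could normalize a relation by a power of $\tau$ and set $\tau=0$.

The prime ideal of relations in $\mathbb K[x_1,x_2,x_3]$ is therefore either zero or generated by one nonconstant polynomial $H$. In the second case, differentiation gives

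$$\partial_\tau H+F\cdot\nabla H=(k_0+k_1)H,$$

where $k_0\in\mathbb K$ and $k_1$ is a linear form over $\mathbb K$. The quadratic part of $F\cdot\nabla$ is $x_1(x_2\partial_3-x_3\partial_2)$. Compare terms of top degree and cancel the largest power of $x_1$ dividing the top part of $H$. This shows that $k_1=\kappa x_1$, where $\kappa\in i\mathbb Z$ is an eigenvalue of the rotation generator.

Write $H=\sum f_j(\tau)H_j(x)$, with $H_j\in\mathbb C[x]$ and the $f_j$ linearly independent over $\mathbb C$. Applying linear functionals dual to the $f_j$ shows that the span of the $H_j$ is invariant under $F\cdot\nabla-\kappa x_1$.

This span contains a nonconstant eigenvector $G$. If it did not, we would have $\kappa=0$, the operator would be nilpotent on the span, and some polynomial would have derivative $1$ along the flow. That is impossible at an equilibrium. The real nonconstant polynomial $G\bar G$ then satisfies $F\cdot\nabla(G\bar G)=\text{const}\cdot G\bar G$.

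By the classification of Ref. [19], a Lorenz system with parameters $(\sigma,r,b)$, $\sigma\ne0$, has such a polynomial only in the following cases:

- $b=2\sigma$;
- $b=6\sigma-2$ and $r=2\sigma-1$;
- $(b,r)=(1,0)$;
- $(b,\sigma)=(0,\frac13)$, $(1,1)$ or $(4,1)$.

The classical parameters are in none of them. This proves the claim.

The components of $\phi(x)$ are thus linearly independent over $\mathbb K$, which is the fixed field of the shift $\ell\mapsto\ell+2\pi i$ on $\mathbb C(\ell)((\tau))$. By Casorati's criterion, the determinant

$$\det\big[\phi(x(\tau,\ell+2\pi ik))\big]_{0\le k<K}$$

is a nonzero series. Up to a power of $\tau$, it is a convergent series in $(\tau,\zeta)$. Its leading term, a power of $\tau$ times a nonzero polynomial in $\log\tau$, dominates as $\tau\to0^+$. So the solution spans for small $\tau>0$, which proves Theorem 1(b).

### C. General polynomial systems

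Let $Q_*$ be the field (7) with $a=1$ and $b=c=0$. For $n>3$, append the equations

$$\dot x_j=\alpha_jx_1x_j,\qquad j=4,\dots,n,$$

where $1,\alpha_4,\dots,\alpha_n$ are real and rationally independent.

The solution of Sec. III A extends by $x_j=(-x_3)^{\alpha_j}$. The function $Z=-\tau^2x_3$ is holomorphic in $(\tau,\zeta)$, with $Z(0,0)=2$. On the $k$th branch,

$$\tau^{2\alpha_j}x_j=e^{-4\pi ik\alpha_j}Z(\tau,\zeta_k)^{\alpha_j}.$$

By Kronecker's theorem, the vector of these phases visits every open subset of the torus with bounded gaps in $k$. As $\tau\to0$, the rescaled branches therefore approach every point

$$\big(X,Y,W,\ w_4Z^{\alpha_4},\dots,w_nZ^{\alpha_n}\big),\qquad |w_j|=1,$$

over the arc of (15). No nonzero polynomial vanishes on this set, as one sees by taking Fourier coefficients in the $w_j$. As before, $Q_*$ has a spanning solution. By time translation, we may assume that it spans at $0$.

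Now take $Q=\Lambda Q_*$ and $s=\Lambda t$. The system of Theorem 1(c) becomes

$$\frac{dx}{ds}=Q_*(x)+\Lambda^{-1}\Theta(s/\Lambda)\phi(x).$$

For large $\Lambda$, this is a small perturbation of $Q_*$ along the finitely many paths involved. It therefore also has a solution spanning at $0$. The Proposition, with the coefficients of $Q$ as parameters, proves Theorem 1(c).

## IV. NOISE ANALYSIS

We now prove Theorem 2.

**Exact data.** Suppose that a second meromorphic matrix generates $x$. Take a nonzero row of the difference and clear denominators. This gives a nonzero entire row $\Delta$ with $\Delta\phi(x)=0$ on $I$. Its Taylor polynomials have coefficient norms bounded below, and they converge on $I$ faster than any exponential in $N$. This contradicts (6b) and proves (i).

**Bounded noise.** Let $\Theta_N$ be the Taylor polynomial of $\Theta$ of degree less than $N$. By (2) and Cauchy's estimates, on any fixed disc,

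$$|\Theta-\Theta_N|\le\exp\big(-(N/\rho)\log N+CN\big)\le\varepsilon, \tag{16}$$

where the last step uses (5).

Define the response of the model to a row $P$ by

$$(\mathcal S_yP)(t)=\int_0^te^{-\gamma(t-s)}P(s)\phi(y(s))\,ds .$$

For $\|P\|=1$, the function $g=\mathcal S_xP$ satisfies $\dot g+\gamma g=P\phi(x)$, and $g,\dot g,\ddot g$ are bounded by $e^{CN}$ on $I$. The interpolation inequality

$$\|\dot g\|\le C\big(\|g\|^{1/2}\|\ddot g\|^{1/2}+\|g\|\big)$$

in $L^2(I)$ gives $s_N(I)\le e^{CN}\|g\|^{1/2}$. By (6a), $\|g\|\ge e^{-CN\log\log N}$.

Replacing $x$ by $y$ changes $g$ by at most $\varepsilon e^{CN}$. This is negligible, because $N\log\log N=o(L)$. Hence

$$\|\mathcal S_yP\|_{L^2(I)}\ge e^{-CN\log\log N}\|P\|, \tag{17}$$

and Eqs. (4) are nonsingular.

If the model is run with $\Theta_N$, the error $e=x-\hat x$ satisfies

$$\dot e=-\gamma e+\big[\Theta\phi(x)-\Theta_N\phi(y)\big]+\gamma(x-y),\qquad |e(0)|\le\varepsilon .$$

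The forcing is $O(\varepsilon)$ by (16), so $\Psi\le C\varepsilon^2$. The minimizer $\hat\Theta$ does at least as well. The two model states therefore differ by at most $C\varepsilon$ in $L^2(I)$. Their difference is $\mathcal S_y(\hat\Theta-\Theta_N)$, taken row by row, so (17) gives

$$\|\hat\Theta-\Theta_N\|\le C\varepsilon\,e^{CN\log\log N}.$$

Evaluating on $|t|\le T'$ costs another factor $e^{CN}$. Together with (5) and (16), this proves (ii).

**Optimality.** Take $y=x$, and let $\tilde\Theta$ be any competitor in the definition of $E(\varepsilon)$. The preceding calculation gives $\Psi\le C\varepsilon^2$ for its Taylor polynomial too, uniformly in $\tilde\Theta$. Applying (17) to $\tilde\Theta_N-\Theta_N$ proves the upper bound in (9).

For the lower bound, let $m=\lfloor\rho L/(2\log L)\rfloor$. Since $x_1(t)$ is analytic on $I$, there are $\kappa>0$ and real polynomials $g_m$ of degree less than $m$ with $|g_m-x_1|\le Ce^{-\kappa m}$ on $I$. Add to the first equation of (1) the term

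$$\delta\,[\,g_m(t)-x_1\,],\qquad \delta=\varepsilon e^{\kappa m/2}.$$

Along the true trajectory this term is $o(\varepsilon)$. By Gronwall's inequality, the new solution with the same initial state stays within $\varepsilon$ of $x$ on $I$.

The change in the coefficients is at most $\delta e^{Cm}(1+|t|)^m$ for complex $t$. Also

$$\max_{r\ge0}(1+r)^me^{-Br^\rho}\le e^{(m/\rho)\log m+Cm}=\varepsilon^{-1/2+o(1)}.$$

The change is therefore at most $\varepsilon^{1/2-o(1)}\exp(B|t|^\rho)$, and the new system is an admissible competitor. Its coefficient of $x_1$ differs from the true one by $\delta\ge\varepsilon\exp(cL/\log L)$. This completes the proof of Theorem 2. ∎

**Sampled data.** Suppose instead that we have $m$ equally spaced samples on $I$, with independent zero-mean errors of bounded variance. Let $y$ be their least-squares polynomial fit of degree $k=\lceil\log^2m\rceil$.

By analyticity, some polynomial of degree $k$ approximates $x$ within $1/m$. The noise projected onto these polynomials has expected mean square $O(k/m)$ over the samples. By Markov's derivative inequality, a polynomial of degree $k$ retains half its maximum on an interval of length $T/(4k^2)$. Its maximum is therefore at most $Ck$ times its root mean square over the samples.

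Chebyshev's inequality now gives $\max_I|y-x|\le m^{-1/2}\log^4m$ with probability tending to one. By (8), all $nK$ unknown functions are recovered with error

$$m^{-1/2+o(1)} .$$

The exponent is the same as for a single constant parameter, and the noise level need not be small.

## V. THE CASE OF INCONSISTENT MODEL EQUATIONS

Suppose the true equations contain an extra term of size at most $\varepsilon$ along the trajectory. It may be nonpolynomial or nonsmooth, and the small hyperbolic secant term considered in Ref. [2] is an example. Assume that the solution of (1) with the same initial state is rich.

By Gronwall's inequality, the two trajectories remain within $C\varepsilon$ of each other on $I$. The extra term thus acts as measurement error, and (8) holds with the noise level $C\varepsilon$. The same inequality shows that the uncoupled model $\dot x=\hat\Theta\phi(x)$, started from $y(T)$, forecasts the trajectory with error $\varepsilon^{1-o(1)}$ over any fixed compact interval of existence.

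If an error of fixed size is allowed in the assumptions on $\Theta$, the situation is different. Entire functions cannot be replaced by smooth or even real-analytic ones. Adding $\delta[x_1(t)-x_1]$ to one equation, where $x_1(t)$ is the observed signal, changes two coefficients analytically and leaves the trajectory unchanged.

The same construction shows that uniqueness among entire functions fails whenever a component of the trajectory is entire. This happens for every linear system, and it can be arranged in any system by a suitable forcing. So the exceptional sets in Theorem 1(c) cannot be removed. Nor can the condition $a\not\equiv0$ simply be dropped from Theorem 1(a), since for $a=b=c=0$ the polynomial $\frac12(x_1^2+x_2^2)+x_3$ is conserved.

## VI. CONCLUSION

We have shown that a synchronized model can recover all the coefficients of a polynomial system when each is an unknown entire function of finite order. The coefficients may vary at any speed, and the record may be arbitrarily short. The required excitation holds for almost every trajectory as soon as one complex solution has enough branches, and we have verified this for Rössler, Lorenz and generic systems. The error is nearly proportional to the noise, and the loss matches the unavoidable one up to a factor $\log\log\log(1/\varepsilon)$ in the exponent.

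The results have limits. The full state must be observed. The bounds are asymptotic, and their constants depend on the trajectory and may be very large for short records or rapid modulation. We have not tested the strategy numerically. Theorem 1 covers every time window of almost every trajectory, including windows long after transients have decayed, but it makes no claim about a prescribed orbit on an attractor. Whether the last logarithmic factor in (9) can be removed remains open.
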